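\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\WW{\overline{\overline{W}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Adrian--Lansky Description of the Tame Local
Langlands Correspondence for $PGSp(4,F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adrian and Lansky described the depth zero supercuspidal $L$-packets of
DeBacker and Reeder for $PGSp(4,F)$, $F$ a $p$-adic field, by an analogue of
Harish-Chandra's character formula. In this paper, we prove their theorem by
a much shorter argument, under a weaker hypothesis on the residue field.
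\end{abstract}

\section{Introduction}

In this paper, we reprove the main theorem of Adrian and Lansky \cite{AL},
which describes the tame local Langlands correspondence for $G=PGSp(4)$ over
a $p$-adic field $F$ in the manner of real groups. We suppose throughout that
$p$ is odd and that the residue field has $q>32$ elements. This includes all
the fields treated in \cite{AL}, where $p>46$.

A tame regular semisimple elliptic Langlands parameter (TRSELP) $\phi$
determines an anisotropic torus $T$, whose splitting field $E/F$ is
unramified. Put $\Gamma=\Gal(E/F)$. DeBacker and Reeder \cite{DR} attach to
$\phi$ a character $\chi_\phi$ of $T(F)$, and from it they build an
$L$-packet on each pure inner form $G'$ of $G$. This is the tame local
Langlands correspondence. A construction of Gross attaches to $\phi$ a
character $\chi$ of the coinvariants $T(E)_\Gamma$, which cover $T(F)$ by the
norm map $N$. The theorem recovers the packet directly from $\chi$.

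Let $\eta$ be a character of $E^*$ whose restriction to $F^*$ has kernel
$N_{E/F}(E^*)$. Choose positive roots $\Delta^+$ with half sum $\rho$, put
$\Delta^0(\gamma)=\prod_{\alpha\in\Delta^+}(1-\alpha(\gamma)^{-1})$, and let
$\eta_\rho$ be the square root of $\eta\circ2\rho\circ N$ defined in
\S\ref{denominator}. Let $\WW$ be the group of $F$-rational elements of the
Weyl group of $T$. For an admissible embedding $j:T\to G'$ (see
\S\ref{review}), let $\overline W_j\subset\WW$ consist of the elements
induced by the normalizer of $jT$ in $G'(F)$. Put
$\epsilon(G')=(-1)^{\operatorname{rank}_FG'}$ and
${}^w\chi=\chi\circ w^{-1}$. For $w\in\WW$ and regular $\gamma\in T(F)$, set
\begin{equation}\label{formula}
{}^w\Theta_{\chi,j}(\gamma)=\epsilon(G')\,
\frac{\sum_{s\in\overline W_j}{}^{sw}\chi(\tilde\gamma)}
{\eta(\Delta^0(\gamma))\,\eta_\rho(\tilde\gamma)},
\qquad \tilde\gamma\in T(E)_\Gamma,\quad N(\tilde\gamma)=\gamma .
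\end{equation}
For $G'=G$ this is \cite[Definition 9.3]{AL}. Write $T(F)_{0,s}$ for the
strongly regular elements of $T(F)$ that are topologically semisimple, that
is, of finite order prime to $p$. The center of $G$ is trivial and plays no
role.

\begin{theorem}[{\cite[Theorems 1.2 and 9.11]{AL}}]\label{main}
Let $\phi$ be a TRSELP for $G$, and let $G'$ be a pure inner form of $G$.
\begin{enumerate}
\item For each $j$ and $w$, the value \eqref{formula} is independent of
$\tilde\gamma$ and $\Delta^+$. There is exactly one DeBacker--Reeder
representation ${}^w\pi_j$ of $G'(F)$ whose character at $j(\gamma)$ is
${}^w\Theta_{\chi,j}(\gamma)$ for all $\gamma\in T(F)_{0,s}$. It is the one
attached to $(jT,{}^w\chi_\phi\circ j^{-1})$.
\item As $j$ and $w$ vary, the ${}^w\pi_j$ make up the $L$-packet of $\phi$
on $G'(F)$. Thus $\phi\mapsto\chi\mapsto\{{}^w\pi_j\}$ is the tame local
Langlands correspondence.
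\end{enumerate}
\end{theorem}

As in \cite[\S9.2]{AL}, uniqueness is among the representations constructed
in \cite{DR} from all TRSELPs. The embedding $j$ is left implicit in
\cite{AL}, but it has to vary in (2); see Remark \ref{embedding}.

The proof has three steps. First, $\chi$ is $\chi_\phi\circ N$ times a Weyl
invariant sign character $\omega$, because a $2\times2$ matrix of trace $0$
and determinant $1$ has square $-1$. Second, over $T(F)_{0,s}$ the
denominator of \eqref{formula} is the same character $\omega$, because the
Weyl denominator of $GSp(4)$ is invariant under rotations. Third, uniqueness
follows from the Vandermonde determinant. These steps replace the Tate
cohomology, the Chevalley structure constants, the case by case sign
computations and the counting argument of \cite[\S\S6, 7, 9]{AL}. From
representation theory we quote only what \cite{AL} also quotes: the
construction of \cite{DR}, and its character values on strongly regular
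topologically semisimple elements.

Several later papers are related to ours. Adrian and Roe \cite[\S6]{AR}
express $\chi/(\chi_\phi\circ N)$ through the Tits group for unramified
semisimple groups. Our first step follows their reduction and then evaluates
the quotient directly. Kaletha \cite{Kcovers} treats double covers of tori
and their character formulas in general, using the $\chi$-data of Langlands
and Shelstad, and Fintzen and Kaletha \cite{FK} construct supercuspidal
representations from such covers. Chan and Oi \cite{CO}, extending work of
Henniart, characterize regular supercuspidal representations by their values
on the larger set of very regular elements. Their counting method needs the
excluded part of the finite torus to have density less than
$1/(2|\overline W_j|)$. For $T(F)_{0,s}$, with $[E:F]=2$ and
$|\overline W_j|=8$, this reads $(q+1)^2>16(6q-2)$, which fails for
$q\le93$. So it does not cover the range of \cite{AL}. None of these results
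is used below.

The devices in the proof are not new. The identity $\phi(\Phi)^n=-1$ of
\S\ref{comparison} is a case of a known formula for lifts of regular elliptic
Weyl group elements (see \cite{AH}). The character $\dot\rho$ of
\S\ref{denominator} is a twisting element in the sense of \cite{BG}. The use
of consecutive powers in Lemma \ref{independence} is the classical argument
for the BCH bound in coding theory.

The paper is arranged as follows. In \S\ref{notation} and \S\ref{tori}, we
put coordinates on the tori. In \S\ref{review}, we recall the two
constructions, and in \S\ref{comparison} we compare them. In
\S\ref{characters}, we evaluate \eqref{formula} and prove Theorem \ref{main}.

\section{Notation}\label{notation}

Let $F^u$ be the maximal unramified extension of $F$, with normalized
valuation $v$. Let $W_F\supset I_F$ be the Weil and inertia groups, and let
$\Phi\in W_F$ be a geometric Frobenius element. Artin maps send geometric
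Frobenius elements to uniformizers. We write $\mu_m$ for the $m$th roots of
unity in $F^u$.

The diagonal torus of $GSp(4)$ is
$\dot T_0=\{\diag(x_1,x_2,x_3,x_4):x_1x_4=x_2x_3\}$. The similitude character
$\nu=x_1x_4$ is invariant under the Weyl group $W_o$. We identify the image
$T_0$ of $\dot T_0$ in $G$ with $\mathbb G_m^2$ by
\[
(x,y)\longmapsto\diag(xy,y,x,1).
\]
The roots are $x^{\pm1}$, $y^{\pm1}$, $x^{\pm1}y^{\pm1}$. The group $W_o$ is
dihedral of order $8$, and acts by permuting and inverting $x$ and $y$. In
particular, $(x,y)$ is strongly regular whenever $x,x^{-1},y,y^{-1}$ are
distinct.

The dual group is $\hat G=Sp(4,\C)$, with dual torus $\hat T$. Put
$\lambda_1(a)=(a,1)$ and $\lambda_2(a)=(1,a)$. Under
$X_*(T_0)=X^*(\hat T)$, the weights of $\hat T$ on $\C^4$ are
$\pm\lambda_1,\pm\lambda_2$.

\section{Elliptic tori in $GSp(4,F)$ and $PGSp(4,F)$}\label{tori}

A TRSELP for $G$ is a continuous homomorphism $\phi:W_F\to\hat G$, trivial on
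wild inertia and with finite centralizer, such that the centralizer of
$\phi(I_F)$ is a maximal torus. We may take that torus to be $\hat T$. Then
$\phi(\Phi)$ normalizes $\hat T$ and fixes finitely many of its points. Its
image in $W_o$ is therefore a rotation of order $n=2$ or $4$.

Let $E/F$ be unramified of degree $n$, and let $\sigma\in\Gamma$ be the
arithmetic Frobenius. Let $T$ and $\dot T$ be the twists of $T_0$ and
$\dot T_0$ by the homomorphism $\Gamma\to W_o$ induced by $\phi$. So $\sigma$
acts on $T(E)$ and $\dot T(E)$ by acting on each coordinate and then applying
a rotation $r$ of order $n$. If $n=2$, then $r(x,y)=(x^{-1},y^{-1})$. If
$n=4$, we conjugate $\phi$ so that $r(x,y)=(y^{-1},x)$. The group $\WW$ is
the centralizer of $r$, namely $W_o$ if $n=2$ and $\langle r\rangle$ if
$n=4$. Taking fixed points of $\sigma$ gives
\[
T(F)=\begin{cases}
\{(x,y):x\sigma(x)=y\sigma(y)=1\}&\text{if }n=2,\\
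\{(x,\sigma(x)):x\sigma^2(x)=1\}&\text{if }n=4.
\end{cases}
\]
Hence $T(F)$ lies in
$T(\mathfrak o_E)=\mathfrak o_E^*\times\mathfrak o_E^*$.

On both $T(E)$ and $\dot T(E)$, write $N$ for the product of the
$\Gamma$-conjugates. If $n=2$, then $N(x,y)=(x/\sigma(x),y/\sigma(y))$. If
$n=4$, then $N(x,1)$ has first coordinate $x/\sigma^2(x)$. Since
$E^*=F^*\mathfrak o_E^*$, Hilbert's Theorem 90 shows that
$N(T(\mathfrak o_E))=T(F)$.

The topologically semisimple elements of $T(F)$ form the finite group
\[
A=\begin{cases}
\mu_{q+1}\times\mu_{q+1}&\text{if }n=2,\\
\{(x,x^q):x\in\mu_{q^2+1}\}&\text{if }n=4.
\end{cases}
\]
As $T(F)$ is the product of $A$ and its maximal pro-$p$ subgroup, a depth
zero character of $T(F)$ is determined by its restriction to $A$.

\section{Review of the constructions of Gross and of DeBacker and
Reeder}\label{review}

The restriction of $\phi$ to $W_E$ takes values in $\hat T$. Through the
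Artin map it gives a homomorphism $\phi_E:E^*\to\hat T$. Gross's character
is the corresponding character of $T(E)$:
\begin{equation}\label{gross}
\chi(\lambda(a))=\lambda(\phi_E(a)),\qquad\lambda\in X_*(T),\ a\in E^*.
\end{equation}
We regard characters of $T(E)_\Gamma$ as $\Gamma$-invariant characters of
$T(E)$. The invariance of $\chi$ will be visible in Proposition
\ref{numerator}.

Since $T$ is anisotropic, the character $\chi_\phi$ of \cite[\S4.3]{DR}
depends only on $\phi|_{I_F}$. By definition, it is the depth zero character
of $T(F)$ with
\begin{equation}\label{dr}
\chi_\phi(N(\lambda(a)))=\lambda(\phi_E(a)),\qquad
\lambda\in X_*(T),\ a\in\mathfrak o_E^*.
\end{equation}
It is regular, meaning that its stabilizer in $\WW$ is trivial.

Let $G'$ be a pure inner form of $G$, identified with $G$ over $F^u$. Let
$S\subset G'$ be an unramified elliptic maximal torus, and let $\theta$ be a
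regular depth zero character of $S(F)$. Compact induction of the associated
Deligne--Lusztig representation from a parahoric subgroup gives an
irreducible supercuspidal representation $\pi(S,\theta)$ of $G'(F)$, which
depends only on the $G'(F)$-conjugacy class of $(S,\theta)$. We call these
the \emph{DeBacker--Reeder representations}.

An $F$-embedding $j:T\to G'$ is \emph{admissible} if, over $F^u$, it is
conjugate to the inclusion of $T_0$. The $L$-packet of $\phi$ on $G'(F)$ is
\begin{equation}\label{packet}
\{\pi(jT,\chi_\phi\circ j^{-1}):\ j:T\to G'\text{ admissible}\};
\end{equation}
see \cite[Lemma 2.10.1 and \S\S4.4--4.5]{DR}, or the summary in
\cite[\S3.1]{Kendo}.

We need the following character values, which come from
\cite[\S\S9--11]{DR}; see also \cite[\S4.4]{Kreg}. Both assertions are
likewise quoted in \cite{AL}, in Theorem 8.3 and in the proof of Proposition
9.10.

\begin{theorem}[DeBacker--Reeder]\label{values}
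Let $\gamma\in G'(F)$ be a strongly regular topologically semisimple element
of an unramified elliptic maximal torus. The character of $\pi(S,\theta)$
vanishes at $\gamma$ unless $\gamma$ is $G'(F)$-conjugate to an element of
$S(F)$. If $\gamma\in S(F)$, its value is
$\epsilon(G')\sum_s\theta(s^{-1}\gamma s)$, where $s$ runs over the
normalizer of $S$ in $G'(F)$ modulo $S(F)$.
\end{theorem}

\section{Comparison of the two constructions}\label{comparison}

Define a character of $T(E)$ by
\[
\omega(x,y)=(-1)^{v(xy)}.
\]
It is invariant under $W_o$ and $\Gamma$. Also
$\omega(t)=(-1)^{v(\nu(\dot t))}$ for every lift $\dot t\in\dot T(E)$ of $t$,
since a change of lift multiplies $\nu(\dot t)$ by a square.

Let $\varpi\in E^*$ be the image of $\Phi^n$ under the Artin map of $E$. It
is a uniformizer. It lies in $F$, because $\Phi$ commutes with $\Phi^n$ and
the Artin map is $W_F$-equivariant.

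\begin{proposition}\label{numerator}
$\chi=(\chi_\phi\circ N)\,\omega$.
\end{proposition}

\begin{proof}
The element $h=\phi(\Phi)^{n/2}$ inverts $\hat T$, so it interchanges the
lines of weight $\lambda_i$ and $-\lambda_i$ in $\C^4$. These two lines span
a symplectic plane, on which $h$ has trace $0$ and determinant $1$. Hence
$h^2=-1$ on both planes, and $\phi_E(\varpi)=\phi(\Phi)^n=-1$.

The group $T(E)$ is generated by $T(\mathfrak o_E)$, $\lambda_1(\varpi)$ and
$\lambda_2(\varpi)$. On $T(\mathfrak o_E)$ the identity holds by
\eqref{gross} and \eqref{dr}. The element $\lambda_i(\varpi)$ is inverted by
$\sigma^{n/2}$, so its norm is $1$, and
$\chi(\lambda_i(\varpi))=\lambda_i(-1)=-1=\omega(\lambda_i(\varpi))$.
\end{proof}

\section{Character formulas}\label{characters}

\subsection{The Weyl denominator}\label{denominator}

Although $\rho$ is not a character of $T$, the weight
$\dot\rho=\rho+\frac12\nu$ is a character of $\dot T$. Indeed, it is
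$x_1^2/x_3$ for the upper triangular positive system, and a Weyl conjugate of
this for any other. For $t\in T(E)$ with lift $\dot t\in\dot T(E)$, define
\[
\eta_\rho(t)=\eta(\dot\rho(N\dot t)).
\]
Multiplying $\dot t$ by a scalar $z$ multiplies $\dot\rho(N\dot t)$ by
$N_{E/F}(z)$, so $\eta_\rho$ is a well defined character of $T(E)_\Gamma$.
Its square is $\eta\circ2\rho\circ N$, because
\begin{equation}\label{square}
\dot\rho(N\dot t)^2=(2\rho)(Nt)\cdot N_{E/F}(\nu(\dot t)).
\end{equation}

\begin{remark}
This is the character $\eta_\rho$ of \cite[\S9.1]{AL}, where $\eta$ is taken
to be unramified. With $\dot\rho=x_1^2/x_3$, the element
$\dot t=\diag(a,1,b^{-1},a^{-1}b^{-1})$ gives $\eta(a^2b/\sigma(ab)^2)$ if
$n=2$, and $\dot t=\diag(a,1,a,1)$ gives $\eta(a\sigma(a)^2/\sigma^3(a))$ if
$n=4$. These are the two formulas used there.
\end{remark}

\begin{proposition}\label{weyl}
If $t\in T(E)$ and $\gamma=Nt$ is regular, then
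\[
\eta(\Delta^0(\gamma))\,\eta_\rho(t)
=\eta(\varpi)^{v(\Delta^0(\gamma))}\,\omega(t).
\]
\end{proposition}

\begin{proof}
Put $\dot\gamma=N\dot t\in\dot T(F)$ and
$D=\dot\rho\prod_{\alpha\in\Delta^+}(1-\alpha^{-1})$. The left side is
$\eta(D(\dot\gamma))$. The reflection in a simple root $\alpha$ sends
$\dot\rho$ to $\dot\rho\alpha^{-1}$, inverts $\alpha$, and permutes the other
positive roots. It therefore sends $D$ to $-D$, and so rotations fix $D$. Now
$D$ is a Laurent polynomial with integer coefficients, and applying $\sigma$
to the coordinates of $\dot\gamma$ gives $r^{-1}\dot\gamma$. Hence
$D(\dot\gamma)\in F^*$.

On $F^*$ the character $\eta$ is unramified of order $n$. Thus
$\eta(D(\dot\gamma))=\eta(\varpi)^{v(D(\dot\gamma))}$ and
$\eta(\varpi)^{n/2}=-1$. Since $\gamma$ has unit coordinates, \eqref{square}
gives
\[
v(D(\dot\gamma))=v(\Delta^0(\gamma))+\tfrac n2\,v(\nu(\dot t)),
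\]
and the result follows.
\end{proof}

The elements of $\WW$ commute with $N$ and fix $\omega$. By Propositions
\ref{numerator} and \ref{weyl}, the factor $\omega(\tilde\gamma)$ therefore
cancels from \eqref{formula}, leaving
\[
{}^w\Theta_{\chi,j}(\gamma)=\epsilon(G')\,
\eta(\varpi)^{-v(\Delta^0(\gamma))}
\sum_{s\in\overline W_j}{}^{sw}\chi_\phi(\gamma).
\]
This does not involve $\tilde\gamma$. It does not depend on $\Delta^+$
either, since $v(1-u)=v(1-u^{-1})$ for a unit $u$. If $\gamma\in T(F)_{0,s}$,
then each $\alpha(\gamma)$ is a nontrivial root of unity of order prime to
$p$, so $\Delta^0(\gamma)$ is a unit. Hence
\begin{equation}\label{sum}
{}^w\Theta_{\chi,j}=\epsilon(G')\sum_{s\in\overline W_j}{}^{sw}\chi_\phi
\qquad\text{on }T(F)_{0,s}.
\end{equation}

\subsection{Uniqueness and the proof of the main theorem}

\begin{lemma}\label{independence}
Let $\mathcal X$ be a union of at most two $\WW$-orbits of characters of $A$.
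Then the elements of $\mathcal X$ are linearly independent as functions on
$T(F)_{0,s}$.
\end{lemma}

\begin{proof}
We use two observations.
\begin{enumerate}
\item[(a)] If $U\subset\C^*$ has at most $8$ elements, then the functions
$i\mapsto u^i$ $(u\in U)$ are linearly independent on any $8$ consecutive
integers, by the Vandermonde determinant.
\item[(b)] If $\zeta$ has order $m$ and $0<i<k<m/2$, then
$\zeta^{\pm i},\zeta^{\pm k}$ are distinct, so $(\zeta^i,\zeta^k)$ is
strongly regular.
\end{enumerate}

Suppose that $n=4$, and let $\zeta$ generate $\mu_{q^2+1}$. Then $A$ is
generated by $\gamma=(\zeta,\zeta^q)$, and $|\mathcal X|\le8$. Since
$8q<(q^2+1)/2$, the elements $\gamma,\gamma^2,\dots,\gamma^8$ are strongly
regular by (b). Now apply (a) to
$U=\{\theta(\gamma):\theta\in\mathcal X\}$.

Suppose that $n=2$, and let $\zeta$ generate $\mu_{q+1}$. A character of $A$
has the form $(\zeta^i,\zeta^k)\mapsto u_1^iu_2^k$, and $\WW$ acts by
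permuting and inverting $u_1$ and $u_2$. So the pairs $(u_1,u_2)$ coming from
$\mathcal X$ lie in $U\times U$ for some $U$ with at most $8$ elements. Since
$16<(q+1)/2$, the points
\[
(\zeta^i,\zeta^k),\qquad 1\le i\le8,\quad 9\le k\le16,
\]
are strongly regular by (b). By (a), applied in each variable, the functions
$u_1^iu_2^k$ with $(u_1,u_2)\in U\times U$ are linearly independent on these
points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Independence of $\tilde\gamma$ and $\Delta^+$ was shown in
\S\ref{denominator}. Fix $j$ and $w$, identify $T$ with $jT$, and put
$\theta={}^w\chi_\phi$. By \eqref{sum} and Theorem \ref{values}, the
character of $\pi(T,\theta)$ equals ${}^w\Theta_{\chi,j}$ on $T(F)_{0,s}$.

Suppose that the same is true of $\pi(S,\theta')$. By Lemma
\ref{independence}, the sum \eqref{sum} is nonzero at some
$\gamma\in T(F)_{0,s}$. By Theorem \ref{values}, we may conjugate
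$(S,\theta')$ by $G'(F)$ so that $\gamma\in S(F)$. Then $S=T$, since $T$ is
the centralizer of $\gamma$. Theorem \ref{values} now gives
\[
\sum_{s\in\overline W_j}{}^s\theta=\sum_{s\in\overline W_j}{}^s\theta'
\qquad\text{on }T(F)_{0,s}.
\]
By Lemma \ref{independence} again, $\theta'={}^s\theta$ on $A$ for some
$s\in\overline W_j$. Both characters have depth zero, so they agree on
$T(F)$. As $s$ is induced by an element of $G'(F)$, we get
$\pi(S,\theta')\cong\pi(T,\theta)$. This proves (1).

We have shown that ${}^w\pi_j=\pi(jT,\chi_\phi\circ(jw)^{-1})$. As $j$ and
$w$ vary, $jw$ runs over the admissible embeddings of $T$ in $G'$. So the
${}^w\pi_j$ make up the set \eqref{packet}, which proves (2).
\end{proof}

\begin{remark}\label{embedding}
Part (2) would be false with $j$ held fixed. If $n=2$, the centralizer of
$\phi$ is the $2$-torsion subgroup of $\hat T$. Two of its characters are
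trivial on the center of $\hat G$, so the packet has two members on $G(F)$
\cite[Theorem 4.5.3]{DR}. But if $j:T\to G$ is defined over $\mathfrak o_F$,
then Lang's theorem gives $\overline W_j=\WW$, and all the ${}^w\pi_j$
coincide.
\end{remark}

\begin{remark}
The bound on $q$ enters only through Lemma \ref{independence}, and some
restriction is necessary. Let $q=5$ and $n=2$, and take $j$ as in Remark
\ref{embedding}. Choose $\phi$ with $\chi_\phi(\zeta^i,\zeta^k)=u^{i+2k}$,
where $\zeta$ generates $\mu_6$ and $u\in\C^*$ has order $6$. Then
$T(F)_{0,s}$ is the Weyl orbit of $(\zeta,\zeta^2)$, where \eqref{sum} equals
$(u+u^{-1})(u^4+u^{-4})+(u^2+u^{-2})^2=0$. The characters attached to
parameters with $n=4$ also vanish there, so uniqueness fails.
\end{remark}

\end{document}
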